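\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\bs}{\boldsymbol\sigma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\lcm}{lcm}

\title{Return words, coboundaries and eigenvalues of $S$-adic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

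\begin{document}

\begin{abstract}
We characterise the measurable eigenvalues of every primitive recognizable $S$-adic shift, for every ergodic measure, by the convergence of a series. For finitary directive sequences, and more generally in finite alphabet rank, the series runs over return words selected by a pair of points and needs no telescoping. Measurable eigenvalues correspond to square summability for almost every pair, and continuous ones to summability for every pair. For arbitrary alphabets we give a deterministic criterion in terms of coboundaries. This turns a necessary condition of Berth\'e, Cecchi Bernales and Yassawi into a characterisation, and removes their assumptions that the sequence be finitary, strongly primitive and strongly straight. We then study constant-length directive sequences. We determine exactly which pairs of length sequences can generate a common infinite shift, which is a sharp $S$-adic form of Cobham's theorem.
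\end{abstract}

\maketitle

\section{Introduction}

On a Rokhlin tower, an eigenfunction is determined by its values on the base. When a system comes with a nested sequence of towers, one can therefore hope to read its eigenvalues off the rules by which the towers are stacked. For a recognizable $S$-adic shift these rules are the morphisms of a directive sequence $\bs=(\sigma_n)_{n\ge0}$, and the towers have heights $h_n(a)=|\sigma_0\cdots\sigma_{n-1}(a)|$. The model result is due to Host \cite{Host}. After replacing a primitive aperiodic substitution by a suitable power, $\lambda$ is an eigenvalue exactly when $a\mapsto\lambda^{h_n(a)}$ converges to a \emph{coboundary}. Moreover, all measurable eigenvalues are continuous.

Berth\'e, Cecchi Bernales and Yassawi \cite{BCY} carried this formalism over to finitary, straight directive sequences. They give a summability condition which is sufficient for $\lambda$ to be a continuous eigenvalue \cite[Theorem 4.7]{BCY}. For sequences that are also strongly primitive and strongly straight, they give a square-summability condition which is necessary for $\lambda$ to be a measurable eigenvalue \cite[Theorem 5.10]{BCY}. The continuous side was improved by Mercat \cite{Mercat}, and then settled for all primitive recognizable sequences by Berth\'e, Cecchi-Bernales and Espinoza \cite{BCE}. The latter authors suggest that coboundaries should also describe measurable eigenvalues, but they do not treat that case.

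In this article we settle the measurable side. Two points $x,y$ \emph{meet} at level $n$ if they lie in the same $n$-tower. Between two consecutive meetings, their addresses single out a return word, whose image has signed length $\ell_k(x,y)$. We show in Theorem \ref{thm:meeting} that, for every primitive recognizable sequence of finite alphabet rank and every ergodic measure $\mu$,
\[
\lambda\text{ is a measurable eigenvalue}\iff\sum_k|\lambda^{\ell_k(x,y)}-1|^2<\infty\ \text{ for $\mu\otimes\mu$-almost every }(x,y).
\]
The continuous eigenvalues are obtained by dropping the square and asking for convergence at every pair.

Theorem \ref{thm:defect} removes the rank assumption. It says that $\lambda$ is a measurable eigenvalue if and only if $\sum_k\delta_{n_k,n_{k+2}}(\lambda)^2<\infty$. Here $\delta_{n,m}(\lambda)$ measures how far $\lambda^{h_n}$ is from being a coboundary on the words $\sigma_n\cdots\sigma_{m-1}(c)$. The levels $n_k$ are computed from $\mu$ and the incidence matrices, and are the same for all $\lambda$. For finitary, strongly primitive sequences the criterion takes Host's form: the distances from $\lambda^{h_n}$ to the coboundaries of an explicit graph must be square summable (Theorem \ref{thm:finitary}). This contains \cite[Theorem 5.10]{BCY}, needs no straightness, and is sufficient as well as necessary.

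The closest earlier results concern properly ordered Bratteli--Vershik systems. For linearly recurrent systems, Bressaud, Durand and Maass \cite{BDM}, following \cite{CDHM}, showed that summability characterises continuous eigenvalues and square summability characterises measurable ones. Durand, Frank and Maass \cite{DFM19} characterised continuous eigenvalues in general, and measurable ones for proper, clean diagrams of finite rank. Their measurable criteria involve either a limit which is uniform over all higher levels, or auxiliary phases along a suitable telescoping. Theorem \ref{thm:meeting} involves none of these, and Theorem \ref{thm:defect} holds in any rank. The continuous halves of Theorems \ref{thm:meeting} and \ref{thm:finitary} are variants of criteria in \cite{DFM19,BCE}, included for comparison.

We then turn to constant-length sequences. Proposition \ref{prop:rational} and Corollary \ref{cor:host} remove most of the hypotheses from the description of eigenvalues in \cite[Section 6]{BCY}. The Cobham-style results of \cite[Corollary 6.9]{BCY} and of Bustos-Gajardo, Ma\~nibo and Yassawi \cite{BMY} are deduced from eigenvalues, so they cannot separate the lengths $6$ and $12$. In Corollary \ref{cor:cobham} we determine exactly when two length sequences $(q_n)$ and $(q'_n)$ can generate the same infinite shift on bounded alphabets. For bounded lengths, this happens if and only if $q_0\cdots q_n/(q'_0\cdots q'_m)$ takes some value infinitely often. For constant sequences this is the multiplicative dependence of Cobham's theorem \cite{Cobham}; see \cite{Durand} for the version for arbitrary substitutions.

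Several of our tools come from elsewhere. Return words were used to describe eigenvalues in \cite{FMN}, and the martingale argument for necessity is that of \cite{CDHM}. Symmetrising with an independent copy is a classical device for random series. Loops formed by two paths play a similar role, for uniformly elliptic Markov chains, in the work of Dolgopyat and Sarig \cite{DS}. Our twisted matrices are normalisations of the spectral cocycle of \cite{BS}, and Lemma \ref{lem:orth} is in the spirit of the avalanche principle of \cite{GS}.

The article is organised as follows. Section \ref{sec:prelim} fixes the notation. Section \ref{sec:return} proves the criterion by return words, and Section \ref{sec:cob} the criteria by coboundaries. Section \ref{sec:const} deals with constant-length sequences.

\section{Preliminaries}\label{sec:prelim}

We recall $S$-adic shifts in Section \ref{sub:sadic} and their towers in Section \ref{sub:towers}; see \cite{BSTY,BCY} for details.

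\subsection{$S$-adic shifts and eigenvalues}\label{sub:sadic}

Let $(X,T)$ be a minimal two-sided shift. A number $\lambda\in\Sone$ is a \emph{continuous eigenvalue} if $f\circ T=\lambda f$ for some continuous $f:X\to\Sone$. Given an ergodic invariant probability measure $\mu$, it is a \emph{measurable eigenvalue} if this holds almost everywhere for some measurable $f:X\to\Sone$. Norms, distances and inner products $\langle f,g\rangle=\int f\bar g\,d\mu$ are those of $L^2(\mu)$.

A \emph{directive sequence} $\bs$ consists of morphisms $\sigma_n:\cA_{n+1}\to\cA_n^+$, where the alphabets are finite and have at least two letters. Put $\sigma_{[n,m)}=\sigma_n\circ\dots\circ\sigma_{m-1}$, and let $M_{[n,m)}(a,c)$ be the number of occurrences of $a$ in $\sigma_{[n,m)}(c)$. \emph{Throughout, $\bs$ is primitive}: for each $n$, some matrix $M_{[n,m)}$ is positive. It is \emph{strongly primitive} if, for some $r$, all the matrices $M_{[n,n+r)}$ are positive. It is \emph{finitary} if it takes finitely many values. Its \emph{alphabet rank} is $\liminf_n|\cA_n|$.

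The subwords of the words $\sigma_{[n,m)}(c)$, for $m>n$ and $c\in\cA_m$, form the language of a minimal shift $X^{(n)}$. We write $X=X_{\bs}=X^{(0)}$. A word $w$ is a \emph{transition word} from $a$ to $b$ if it starts with $a$ and $wb$ is in the language. If $a=b$, it is a \emph{return word}. For $w\in\cA_n^*$ let $h_n(w)=|\sigma_{[0,n)}(w)|$. Primitivity gives $\min_ah_n(a)\to\infty$.

\subsection{Recognizability and generating partitions}\label{sub:towers}

For each $n$, every $x\in X$ can be written as $T^j\sigma_{[0,n)}(y)$ with $y\in X^{(n)}$ and $0\le j<h_n(y_0)$. The sequence $\bs$ is \emph{recognizable} if this expression is always unique. We assume this until the end of Section \ref{sec:cob}, and set $a_n(x)=y_0$ and $j_n(x)=j$. The \emph{tower} $\cT_n(a)=\{a_n=a\}$ has \emph{base} $B_n(a)=\{a_n=a,\ j_n=0\}$. The levels $T^jB_n(a)$, $0\le j<h_n(a)$, are non-empty clopen sets and form nested partitions $\cQ_n$.

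If $\sigma_{[n,m)}(c)=u_0\cdots u_{L-1}$, the \emph{offset} of the occurrence $u_i$ is $t_i=h_n(u_0\cdots u_{i-1})$. Then $T^{t_i}B_m(c)\subset B_n(u_i)$. The tower $\cT_m(c)$ is the disjoint union of the \emph{slices} $\{a_m=c,\ j_m-j_n=t_i\}$, which have mass $h_n(u_i)\mu(B_m(c))$.

The \emph{address} of $x$ is the path in the natural Bratteli diagram whose $n$-th edge is the occurrence of $a_n(x)$ in $\sigma_n(a_{n+1}(x))$ with offset $j_{n+1}(x)-j_n(x)$. Paths of length $n$ correspond to atoms of $\cQ_n$. By compactness, every infinite path is an address. The mass of an atom depends only on the last letter of the corresponding path.

The points within $K$ steps of the top or bottom of their $n$-tower have mass at most $2K/\min_ah_n(a)$. Hence $(\cQ_n)$ generates in measure. Also, for almost every $x$,
\begin{equation}\label{eq:shift}
a_n(Tx)=a_n(x)\quad\text{and}\quad j_n(Tx)=j_n(x)+1\qquad\text{for all large }n.
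\end{equation}
Let $\E_n$ denote conditional expectation with respect to $\cQ_n$. If $g\circ T=\lambda g$ outside the top levels of the $n$-towers, then the invariance of $\mu$ gives
\begin{equation}\label{eq:cond}
\E_ng=\lambda^{j_n}v(a_n)\qquad\text{for some }v:\cA_n\to\mathbb C.
\end{equation}

\section{Return words and eigenvalues}\label{sec:return}

We first attach return words to a pair of points, and then use them to characterise both kinds of eigenvalues.

\subsection{Meeting levels}

\begin{definition}[Meeting levels]
Let $x,y\in X$. Let $m_1<m_2<\cdots$ be the finite or infinite list of the levels $n$ with $a_n(x)=a_n(y)$. We set
\[
D_k(x,y)=j_{m_k}(x)-j_{m_k}(y),\qquad\ell_k(x,y)=D_{k+1}(x,y)-D_k(x,y).
\]
\end{definition}

The two addresses select two occurrences of the same letter in $\sigma_{[m_k,m_{k+1})}(a_{m_{k+1}}(x))$, and $\ell_k$ is the difference of their offsets. So either $\ell_k=0$, or $\ell_k=\pm h_{m_k}(w)$ for the return word $w$ leading from one occurrence to the other.

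For $n<m$, let $e_{n,m}(\lambda)$ be the maximum of $|\lambda^{t-t'}-1|$ over the offsets $t,t'$ of two occurrences of the same letter in one of the words $\sigma_{[n,m)}(c)$.

\begin{lemma}\label{lem:swap}
\begin{enumerate}
\item Exchanging the parts of two addresses between levels $m_k$ and $m_{k+1}$ preserves the meeting levels, changes $\ell_k$ into $-\ell_k$, and fixes the other $\ell_i$. It also preserves the law of the pair of addresses under $\mu\otimes\mu$.
\item Let $r_1<s_1<r_2<s_2<\cdots$ be such that each $M_{[s_i,r_{i+1})}$ is positive. Then there are $x,y\in X$ with $\sum_k|\lambda^{\ell_k(x,y)}-1|\ge\sum_ie_{r_i,s_i}(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), only the last claim needs an argument. For each $N$, the exchange permutes the pairs of paths of length $N$ with $m_{k+1}\le N$. It does not alter their last letters, so it preserves their mass.

For (ii), let two paths follow, between levels $r_i$ and $s_i$, two occurrences that realise $e_{r_i,s_i}(\lambda)$. Let them coincide elsewhere, which is possible by positivity. The paths meet at $r_i$ and at $s_i$, and the difference of the two offsets is the sum of the $\ell_k$ with $r_i\le m_k<s_i$. The triangle inequality concludes the proof.
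\end{proof}

\subsection{Continuous and measurable eigenvalues}

\begin{theorem}\label{thm:meeting}
Let $\bs$ be a primitive recognizable directive sequence, and let $\lambda\in\Sone$.
\begin{enumerate}
\item The number $\lambda$ is a continuous eigenvalue if and only if $\sum_k|\lambda^{\ell_k(x,y)}-1|<\infty$ for all $x,y\in X$.
\item Suppose that $\bs$ has finite alphabet rank, for instance that it is finitary, and let $\mu$ be ergodic. Then $\lambda$ is a measurable eigenvalue of $(X,T,\mu)$ if and only if
\begin{equation}\label{eq:meeting}
\sum_k|\lambda^{\ell_k(x,y)}-1|^2<\infty\qquad\text{for $\mu\otimes\mu$-almost every }(x,y).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Proof of (i).} Let $f$ be a continuous eigenfunction, and let $\omega_n=\max_a\operatorname{diam}f(B_n(a))$. The set $f(B_n(a))$ is a rotation of the image of the middle level of $\cT_n(a)$. The points of this level share a central word whose length tends to infinity, so $\omega_n\to0$. Since $T^{t_i}B_m(c)\subset B_n(u_i)$, we have $e_{n,m}(\lambda)\le\omega_n$.

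Suppose that $x$ and $y$ meet infinitely often, and write $\lambda^{\ell_k}=e^{i\xi_k}$ with $|\xi_k|\le\pi$. Choose $K$ so that $\omega_n<1/2$ for $n\ge m_K$. Then $|\xi_k|<\pi/4$ for $k\ge K$. By Lemma \ref{lem:swap}(i), every sum $\sum_{k=K}^N\pm\ell_k$ is a difference of offsets of the kind counted by $e_{m_K,m_{N+1}}$. Hence $\sum_{k=K}^N|\xi_k|$ is at distance less than $\pi/4$ from $2\pi\Z$. By induction on $N$ it is less than $\pi/4$, so the series converges.

Conversely, suppose that the series always converges. By Lemma \ref{lem:swap}(ii), $e_n:=\sup_me_{n,m}(\lambda)$ tends to $0$. Fix $x\in X$. If $i<i'$ and $T^ix$, $T^{i'}x$ lie in the same atom of $\cQ_n$, then $i'-i=h_n(w)$ for a return word $w$ of $X^{(n)}$. Therefore $|\lambda^i-\lambda^{i'}|\le e_n$. As the atoms are clopen, the map $T^ix\mapsto\lambda^i$ is well defined and uniformly continuous on a dense orbit. It extends to a continuous eigenfunction.

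\medskip
{\bf Proof of (ii).} Let $\Omega$ be the set of pairs that meet infinitely often. The pairs that meet at level $n$ have mass $\sum_a\mu(\cT_n(a))^2\ge1/|\cA_n|$, so $\mu\otimes\mu(\Omega)>0$. By \eqref{eq:shift}, $\Omega$ is invariant under $T\times\mathrm{id}$ and $\mathrm{id}\times T$, up to null sets. Ergodicity and Fubini's theorem give $\mu\otimes\mu(\Omega)=1$.

Let $f$ be a measurable eigenfunction. Then $Z_n(x,y)=\E_nf(x)\,\overline{\E_nf(y)}$ is a bounded martingale for the partitions $\cQ_n\otimes\cQ_n$, and $|Z_n|\to1$ almost everywhere. The $m_k$ are stopping times, so $(Z_{m_k})_k$ is a bounded martingale too. Its increments are orthogonal, whence $\sum_k|Z_{m_{k+1}}-Z_{m_k}|^2<\infty$ almost everywhere. By \eqref{eq:cond}, $Z_{m_k}=\lambda^{D_k}|Z_{m_k}|$. Therefore
\[
|Z_{m_{k+1}}-Z_{m_k}|^2\ge|Z_{m_k}|\,|Z_{m_{k+1}}|\,|\lambda^{\ell_k}-1|^2,
\]
and \eqref{eq:meeting} follows.

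Conversely, assume \eqref{eq:meeting}. Let $\xi_k\in(-\pi,\pi)$ be the argument of $\lambda^{\ell_k}$, with $\xi_k=0$ if $\lambda^{\ell_k}=-1$. Almost everywhere, $\sum_k\xi_k^2<\infty$ and $\lambda^{\ell_k}=e^{i\xi_k}$ for all large $k$. By Lemma \ref{lem:swap}(i), the law of $(\xi_k)$ is invariant under finitely many changes of sign. It is thus the law of $(\epsilon_k\xi_k)$, where the $\epsilon_k$ are fair signs, independent of each other and of $(\xi_k)$. A square-summable series with such signs converges almost surely. Hence $\sum_k\xi_k$ converges almost everywhere, and so
\[
F(x,y)=\lim_k\lambda^{D_k(x,y)}
\]
exists almost everywhere. By \eqref{eq:shift}, $F(Tx,y)=\lambda F(x,y)$. For almost every $y$, the function $F(\cdot,y)$ is therefore an eigenfunction for $\lambda$.
\end{proof}

\begin{remark}
The rank was only used to obtain $\mu\otimes\mu(\Omega)>0$, and this is exactly what (ii) requires. Indeed, if $\Omega$ is null then \eqref{eq:meeting} holds for every $\lambda$, whereas there are only countably many eigenvalues. As in \cite{BCY,BCE}, we do need recognizability: the offsets do not change when $\sigma_0$ is followed by a letter-to-letter coding, and such a coding may destroy eigenvalues.
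\end{remark}

\section{Coboundaries and measurable eigenvalues}\label{sec:cob}

In this section $\mu$ is ergodic and the alphabets are arbitrary. We define the relevant quantities in Section \ref{sub:defect}, prove the general criterion in Section \ref{sub:criterion}, and specialise it in Section \ref{sub:finitary}.

\subsection{The coboundary defect}\label{sub:defect}

Let $n<m$. For $c\in\cA_m$ we write $\sigma_{[n,m)}(c)=u_0u_1\cdots$, with offsets $t_0,t_1,\dots$ as before.

\begin{definition}[Coboundary defect]
We define $\delta_{n,m}(\lambda)\ge0$ by
\[
\delta_{n,m}(\lambda)^2=\min_{\rho:\cA_n\to\Sone}\ \sum_{c\in\cA_m}\frac{\mu(B_m(c))}{h_m(c)}\sum_{i<j}h_n(u_i)h_n(u_j)\,\bigl|\rho(u_i)\lambda^{h_n(u_i\cdots u_{j-1})}-\rho(u_j)\bigr|^2 .
\]
\end{definition}

Thus the defect vanishes exactly when the coboundary equation $\rho(b)=\rho(a)\lambda^{h_n(w)}$ can be solved for all the transitions $w$ from $a$ to $b$ that occur inside the words $\sigma_{[n,m)}(c)$.

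\begin{definition}[Admissible levels]
Let $P_{n,m}(\lambda)$ be the $\cA_n\times\cA_m$ matrix with entries
\[
\left(\frac{h_n(a)\,\mu(B_m(c))}{h_m(c)\,\mu(B_n(a))}\right)^{1/2}\sum_{i:\,u_i=a}\lambda^{t_i}.
\]
Let $s_{n,m}(\lambda)$ be its largest singular value. Let $\theta_{n,m}$ be the second singular value of $P_{n,m}(1)$, which is a rescaled incidence matrix. An increasing sequence $(n_k)$ is \emph{admissible} if $\sup_k\theta_{n_k,n_{k+1}}<1$.
\end{definition}

These quantities have a geometric meaning. Fix $\lambda$, and consider the spaces
\[
V_n=\{\lambda^{j_n}\rho(a_n):\rho\in\mathbb C^{\cA_n}\},\qquad U_n=\{\rho(a_n):\rho\in\mathbb C^{\cA_n}\},
\]
with orthogonal projections $\Pi_n$ and $\Pi^0_n$. The operator $\Pi_n^0$ averages over each $n$-tower, and $\Pi_ng=\lambda^{j_n}\Pi_n^0(\lambda^{-j_n}g)$. Hence
\begin{equation}\label{eq:dom}
|\Pi_ng|\le\Pi_n^0|g|.
\end{equation}
Note also that $g\overline{g'}\in U_n$ whenever $g,g'\in V_n$.

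\begin{lemma}\label{lem:proj}
Let $n\le l\le m$, with $n<m$.
\begin{enumerate}
\item If $g\in V_m$, then $\Pi_ng=\E_ng$. If $g\in V_n$, then $\dist(g,V_l)\le\dist(g,V_m)$.
\item We have $\delta_{n,m}(\lambda)=\min\{\dist(g,V_m):g\in V_n,\ |g|=1\}$ and $s_{n,m}(\lambda)=\|\Pi_n\Pi_m\|$. In particular $\delta_{n,m}(\lambda)$ is non-decreasing in $m$.
\item We have
\begin{align}
\|\E_n\varphi-\textstyle\int\varphi\|&\le\theta_{n,m}\,\|\varphi-\textstyle\int\varphi\|&&\text{for }\varphi\in U_m,\label{eq:contr}\\
(1-\theta_{n,m}^2)\,\|\varphi-\textstyle\int\varphi\|^2&\le\dist(\varphi,U_m)^2&&\text{for }\varphi\in U_n.\label{eq:gap}
\end{align}
Moreover, $\theta_{n,m}$ does not increase when the interval $[n,m]$ is enlarged.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $g\in V_m$, then $\E_ng\in V_n$ by \eqref{eq:cond}. As the elements of $V_n$ are $\cQ_n$-measurable, $\Pi_ng=\Pi_n\E_ng=\E_ng$. It follows that $\Pi_n\Pi_l\Pi_m=\Pi_n\Pi_m$. Taking adjoints gives $\|\Pi_mg\|=\|\Pi_m\Pi_lg\|\le\|\Pi_lg\|$ for $g\in V_n$.

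(ii) Let $g=\lambda^{j_n}\rho(a_n)$. On the $i$-th slice of $\cT_m(c)$, which has relative mass $p_i=h_n(u_i)/h_m(c)$, the function $\lambda^{-j_m}g$ equals $z_i=\lambda^{-t_i}\rho(u_i)$. Its variance on this tower is $\sum_{i<j}p_ip_j|z_i-z_j|^2$. Multiplying by $h_m(c)\mu(B_m(c))$ and summing over $c$ gives $\dist(g,V_m)^2$, and this is the sum that defines the defect. Next, $P_{n,m}(\lambda)$ is the matrix of $\Pi_n:V_m\to V_n$ in the orthonormal bases formed by the functions $\mu(\cT_n(a))^{-1/2}\lambda^{j_n}\mathbf 1_{\cT_n(a)}$ and their analogues at level $m$.

(iii) Take $\lambda=1$ above. The contraction $\Pi_n^0:U_m\to U_n$ fixes constants and preserves integrals. So $\theta_{n,m}$ is its norm on functions of mean zero, and the same holds for its adjoint $\Pi^0_m:U_n\to U_m$. This gives \eqref{eq:contr} and, by Pythagoras' theorem, \eqref{eq:gap}. The last claim follows from $\Pi^0_n\Pi^0_l\Pi^0_m=\Pi^0_n\Pi^0_m$.
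\end{proof}

\begin{lemma}\label{lem:admissible}
For each $n$ we have $\theta_{n,m}\to0$ as $m\to\infty$, so admissible sequences always exist. If all the entries of $M_{[n,m)}$ lie in $[1,L]$, then $\theta_{n,m}\le1-L^{-2}$.
\end{lemma}

\begin{proof}
By the mean ergodic theorem, a function $\varphi\in U_n$ of mean zero is an $L^2$-limit of functions $\psi\circ T-\psi$ with $\psi$ bounded. Summing along the towers gives $|\Pi_m^0(\psi\circ T-\psi)|\le2\|\psi\|_\infty/\min_ch_m(c)$. Hence $\Pi_m^0\varphi\to0$. As $U_n$ has finite dimension, $\theta_{n,m}\to0$.

The joint law of $(a_n,a_m)$ is $p(a,c)=h_n(a)M_{[n,m)}(a,c)\mu(B_m(c))$. Under the second hypothesis, $p(a,c)p(b,e)\ge L^{-2}p(a,e)p(b,c)$. Summing over $b$ and $e$ shows that $p$ is at least $L^{-2}$ times the product of its marginals. What remains is $1-L^{-2}$ times a law with the same marginals. The Cauchy--Schwarz inequality then gives $|\langle\varphi,\psi\rangle|\le(1-L^{-2})\|\varphi\|\|\psi\|$ for $\varphi\in U_n$ and $\psi\in U_m$ of mean zero.
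\end{proof}

For example, if a fixed block of morphisms with a positive incidence matrix occurs infinitely often in $\bs$, then the starting points of disjoint occurrences form an admissible sequence.

\subsection{A square-summability criterion}\label{sub:criterion}

Fix an admissible sequence $(n_k)$, and put $\theta=\sup_k\theta_{n_k,n_{k+1}}$ and $\varepsilon_k=\delta_{n_k,n_{k+2}}(\lambda)$. In the next two lemmas we abbreviate the index $n_k$ to $k$ in $V$, $U$, $\Pi$ and $\E$. The first lemma glues approximate eigenfunctions at consecutive levels. The second shows that the errors add up as if they were orthogonal.

\begin{lemma}\label{lem:glue}
There are functions $g_k\in V_k$ with $|g_k|=1$, $\langle g_{k+1},g_k\rangle\ge0$ and
\[
\|g_{k+1}-g_k\|^2\le\frac{18}{1-\theta^2}(\varepsilon_k+\varepsilon_{k+1})^2 .
\]
\end{lemma}

\begin{proof}
Choose $g_k\in V_k$ with $|g_k|=1$ and $\dist(g_k,V_{k+2})=\varepsilon_k$. Multiplying these functions successively by constants, we may assume that $\langle g_{k+1},g_k\rangle\ge0$. Put
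\[
\varphi=(\Pi_{k+1}g_k)\,\overline{g_{k+1}}\in U_{k+1},\qquad\psi=(\Pi_{k+2}g_k)\,\overline{\Pi_{k+2}g_{k+1}}\in U_{k+2}.
\]
By Lemma \ref{lem:proj}(i) and \eqref{eq:dom}, the function $g_k\overline{g_{k+1}}$ is within $\varepsilon_k$ of $\varphi$ and within $\varepsilon_k+\varepsilon_{k+1}$ of $\psi$. So $\dist(\varphi,U_{k+2})\le2\varepsilon_k+\varepsilon_{k+1}$. By \eqref{eq:gap}, the distance from $g_k\overline{g_{k+1}}$ to the constants is at most $3(\varepsilon_k+\varepsilon_{k+1})/\sqrt{1-\theta^2}$. The square of this distance is $1-\langle g_{k+1},g_k\rangle^2$, which is at least $1-\langle g_{k+1},g_k\rangle=\frac12\|g_{k+1}-g_k\|^2$.
\end{proof}

\begin{lemma}\label{lem:orth}
Let $g_k\in V_k$ satisfy $|g_k|=1$ and $\langle g_{k+1},g_k\rangle\ge0$, and put $\eta_k=\|g_{k+1}-g_k\|$. Then, for $K<N$,
\[
\|g_N-g_K\|^2\le\Bigl(1+\frac2{1-\theta}\Bigr)\sum_{k=K}^{N-1}\eta_k^2 .
\]
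\end{lemma}

\begin{proof}
For $K\le k\le N$, let
\[
\varphi_k=\overline{g_k}\,\E_kg_N\in U_k,\qquad b_k=\int\varphi_k=\langle g_N,g_k\rangle,\qquad z_k=\|\varphi_k-b_k\|.
\]
Then $|\varphi_k|\le1$, $b_N=1$ and $z_N=0$. The function $w_k=\overline{g_k}g_{k+1}-1$ satisfies $\|w_k\|=\eta_k$. Since $\langle g_{k+1},g_k\rangle$ is real, $\int w_k=-\eta_k^2/2$. As $g_k$ is measurable for the $k$-th partition,
\begin{equation}\label{eq:rec}
\varphi_k=\E_k(\overline{g_k}g_{k+1}\varphi_{k+1})=\E_k\varphi_{k+1}+\E_k(w_k\varphi_{k+1}).
\end{equation}
By \eqref{eq:contr} we get $z_k\le\|\varphi_k-b_{k+1}\|\le\theta z_{k+1}+\eta_k$. Minkowski's inequality then gives
\[
\Bigl(\sum_{k=K}^{N}z_k^2\Bigr)^{1/2}\le\frac1{1-\theta}\Bigl(\sum_{k=K}^{N-1}\eta_k^2\Bigr)^{1/2}.
\]
Integrating \eqref{eq:rec}, we find
\[
|b_k-b_{k+1}|=\Bigl|b_{k+1}\int w_k+\int w_k(\varphi_{k+1}-b_{k+1})\Bigr|\le\frac{\eta_k^2}2+\eta_kz_{k+1}.
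\]
Now sum over $k$, apply the Cauchy--Schwarz inequality, and use $\|g_N-g_K\|^2\le2|1-b_K|$.
\end{proof}

\begin{theorem}\label{thm:defect}
Let $\bs$ be a primitive recognizable directive sequence, let $\mu$ be ergodic, and let $(n_k)$ be any admissible sequence. For $\lambda\in\Sone$, the following are equivalent:
\begin{enumerate}
\item $\lambda$ is a measurable eigenvalue of $(X,T,\mu)$;
\item $\sum_k\bigl(1-s_{n_k,n_{k+2}}(\lambda)^2\bigr)<\infty$;
\item $\sum_k\delta_{n_k,n_{k+2}}(\lambda)^2<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $f$ be an eigenfunction and $f_n=\E_nf$. Then $f_n\in V_n$ by \eqref{eq:cond}, and $\|f_n\|$ increases to $1$. For $n<m$ we have $f_n=\Pi_nf_m$, so $\|f_n\|\le s_{n,m}\|f_m\|$. Hence $1-s_{n,m}^2\le2(\|f_m\|^2-\|f_n\|^2)$ once $m$ is large. With $(n,m)=(n_k,n_{k+2})$, the right-hand sides telescope.

(ii)$\Rightarrow$(iii). Let $(n,m)=(n_k,n_{k+2})$ and $s=s_{n,m}(\lambda)$, so that $\theta_{n,m}\le\theta$. Take $g\in V_n$ with $\|g\|=1$ and $\|\Pi_mg\|=s$. Then $\dist(g,V_m)^2=1-s^2$. The function $|g|$ lies in $U_n$, and $\dist(|g|,U_m)^2\le1-s^2$ by \eqref{eq:dom}. So \eqref{eq:gap} gives $1-(\int|g|)^2\le(1-s^2)/(1-\theta^2)$. Write $g=|g|\tilde g$ with $\tilde g\in V_n$ and $|\tilde g|=1$. Then
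\[
\|g-\tilde g\|^2=2-2\int|g|\le\frac{2(1-s^2)}{1-\theta^2}.
\]
Therefore $\delta_{n,m}(\lambda)\le\dist(\tilde g,V_m)\le C\sqrt{1-s^2}$, where $C$ depends only on $\theta$.

(iii)$\Rightarrow$(i). By Lemma \ref{lem:orth}, the functions $g_k$ of Lemma \ref{lem:glue} form a Cauchy sequence in $L^2(\mu)$. Their limit $f$ has modulus $1$. We have $g_k\circ T=\lambda g_k$ outside the top levels of the $n_k$-towers, whose mass tends to $0$. Hence $f\circ T=\lambda f$.
\end{proof}

\subsection{Finitary, strongly primitive directive sequences}\label{sub:finitary}

Suppose now that $\bs$ is finitary and that all the matrices $M_{[n,n+r)}$ are positive. Then $X$ is uniquely ergodic; see \cite[Section 5]{BCY}. Fix any $R\ge2r$. Let $G_n$ be the directed graph on $\cA_n$ whose edges are the two-letter subwords of the words $\sigma_{[n,n+R)}(c)$. Each of these words is a product of at least two words that contain all the letters, so $G_n$ is strongly connected.

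\begin{definition}[Coboundary of $G_n$]
A map $\gamma:\cA_n\to\Sone$ is a \emph{coboundary} of $G_n$ if there is $\rho:\cA_n\to\Sone$ such that $\rho(b)=\rho(a)\gamma(a)$ for each edge $ab$. Equivalently, the product of $\gamma$ along every cycle is $1$. We put
\[
\Delta_n(\lambda)=\min_\gamma\max_{a\in\cA_n}|\lambda^{h_n(a)}-\gamma(a)|,
\]
where $\gamma$ runs over the coboundaries of $G_n$.
\end{definition}

\begin{theorem}\label{thm:finitary}
Let $\bs$ be finitary, strongly primitive and recognizable. Then $\lambda\in\Sone$ is a measurable eigenvalue if and only if $\sum_n\Delta_n(\lambda)^2<\infty$. It is a continuous eigenvalue if and only if $\sum_n\Delta_n(\lambda)<\infty$.
\end{theorem}

\begin{proof}
All the constants below are independent of $n$. Let $L$ bound the entries of the matrices $M_{[n,n+r)}$. Multiplying by these matrices gives $h_n(a)\le Lh_n(b)$ for $n\ge r$, and $\mu(B_n(a))\le L\mu(B_n(b))$ for all $n$. Also $\sum_ah_n(a)\mu(B_n(a))=1$, and the morphisms have bounded lengths. So, for $n<m\le n+R$, the masses of the slices and the weights in $\delta_{n,m}$ are bounded away from $0$. Consequently $\delta_{n,n+R}(\lambda)$ is comparable, up to constant factors, with
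\[
\Delta'_n=\min_{\rho:\cA_n\to\Sone}\ \max_{ab\in G_n}|\rho(a)\lambda^{h_n(a)}-\rho(b)|.
\]

We claim that $\Delta'_n\le\Delta_n(\lambda)\le(1+4|\cA_n|)\Delta'_n$. The first inequality is clear. For the second, take an optimal $\rho$, and consider the equivalence relation generated by $b\sim b'$ when $ab$ and $ab'$ are edges for some $a$. On each class, $\rho$ varies by at most $2|\cA_n|\Delta'_n$. Let $\rho'$ be constant on each class, equal to one of the values of $\rho$ there. Then $\gamma(a)=\rho'(b)/\rho'(a)$, for $ab\in G_n$, is a well-defined coboundary, and it gives the claim. Thus $\Delta_n(\lambda)$ and $\delta_{n,n+R}(\lambda)$ are comparable.

By Lemma \ref{lem:admissible}, the sequences $(kr)_k$ and $(i+kR)_k$ are admissible. If $\lambda$ is a measurable eigenvalue, apply Theorem \ref{thm:defect} to $(i+kR)_k$ for $0\le i<R$. Since $\delta_{n,n+R}\le\delta_{n,n+2R}$, we get $\sum_n\Delta_n(\lambda)^2<\infty$. For the converse, apply it to $(kr)_k$ and use $\delta_{n,n+2r}\le\delta_{n,n+R}$.

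If $\sum_n\Delta_n(\lambda)<\infty$, then Lemma \ref{lem:glue} with $n_k=kr$ gives $\sum_k\|g_{k+1}-g_k\|<\infty$. The function $|g_{k+1}-g_k|$ is constant on slices whose mass is bounded below. So the continuous functions $g_k$ converge uniformly. The limit satisfies $f\circ T=\lambda f$ almost everywhere, hence everywhere, as $\mu$ has full support.

Finally, let $\lambda$ be a continuous eigenvalue, and put $e'_n=e_{n,n+R+r}(\lambda)$. Theorem \ref{thm:meeting}(i) and Lemma \ref{lem:swap}(ii), applied to each residue class modulo $R+2r$, give $\sum_ne'_n<\infty$. Fix $c\in\cA_{n+R+r}$. The word $\sigma_{[n,n+R+r)}(c)$ contains every edge of $G_n$. Let $\rho(a)=\lambda^{t(a)}$, where $t(a)$ is the offset of the first occurrence of $a$ in this word. If $ab$ occurs with offset $t$, then $|\lambda^t-\rho(a)|\le e'_n$ and $|\lambda^{t+h_n(a)}-\rho(b)|\le e'_n$. Hence $\Delta'_n\le2e'_n$, and $\sum_n\Delta_n(\lambda)<\infty$.
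\end{proof}

\begin{remark}
Suppose that $\bs$ is also strongly straight in the sense of \cite[Definition 5.6]{BCY}. For $R$ large, $G_n$ then contains all the two-letter words of $X^{(n)}$, so its coboundaries are those of Host. If $a$ and $b$ define the same limit word, then $\sigma_{n-1}(a)$ and $\sigma_{n-1}(b)$ start with the same letter. So, for a strict transition word $w$ from $a$ to $b$, the word $\sigma_{n-1}(w)$ is a cycle of bounded length in $G_{n-1}$. Hence $|\lambda^{h_n(w)}-1|\le C\Delta_{n-1}(\lambda)$, and we recover \cite[Theorem 5.10]{BCY}.
\end{remark}

The next example shows that Theorem \ref{thm:defect} needs both the overlap of the intervals $[n_k,n_{k+2})$ and the choice of levels.

\begin{example}
Let $\sigma:0\mapsto010,\ 1\mapsto01010$. This substitution is aperiodic, as its Perron eigenvalue is irrational, so the constant sequence is recognizable \cite{BSTY}. All the heights are odd and the letters alternate in both images, so $\delta_{n,n+1}(-1)=0$ for all $n$. But $00$ occurs in $\sigma^2(0)$, so $\Delta_n(-1)=2$ and $-1$ is not an eigenvalue. Thus $n_{k+2}$ cannot be replaced by $n_{k+1}$.

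The finitary sequence $\sigma,\mathrm{id},\sigma,\mathrm{id},\mathrm{id},\sigma,\dots$ generates the same shift. For every fixed $R$, it satisfies $\delta_{n,n+R}(-1)=0$ for all large $n$. Thus, without strong primitivity, windows of a fixed length do not suffice.
\end{example}

\section{The constant-length $S$-adic case}\label{sec:const}

From now on each $\sigma_n$ has constant length $q_n\ge2$, and $H_n=q_0\cdots q_{n-1}$ is the common height at level $n$. We no longer assume recognizability. We describe the eigenvalues in Section \ref{sub:height}, and prove the $S$-adic version of Cobham's theorem in Section \ref{sub:cobham}.

\subsection{Rational eigenvalues}\label{sub:height}

Let $\per(v)$ be the least period of a word $v$. In an infinite minimal shift, $\per(v)\to\infty$ as $|v|\to\infty$, since otherwise the shift would contain a periodic point.

Two words are \emph{prefix-comparable} if one is a prefix of the other, and similarly for suffixes. We use the critical factorisation theorem \cite[Chapter 8]{Lothaire}: if $\per(v)\ge2$, then $v$ has a factorisation $v'v''$ into non-empty words such that every non-empty word which is suffix-comparable with $v'$ and prefix-comparable with $v''$ has length at least $\per(v)$. The following consequence is classical.

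\begin{lemma}\label{lem:residues}
Let $x$ be a bi-infinite concatenation of words from a set of at most $d$ words of length $P$. If $\per(v)\ge P$, then the positions at which $v$ occurs in $x$ lie in at most $d$ classes modulo $P$.
\end{lemma}

\begin{proof}
We may assume that $P\ge2$. Let $v=v'v''$ be a critical factorisation. At each occurrence of $v$, the first letter of $v''$ lies at some position $i$ of some block $b$. Suppose that the same $b$ arises with two positions $i<j$. Then $b_{[i,j)}$ is prefix-comparable with $v''$, suffix-comparable with $v'$, and shorter than $P$. This is impossible, so $i$ takes at most $d$ values.
\end{proof}

Let $E\subset E_\mu$ be the groups of continuous and of measurable eigenvalues, and let $\Lambda$ be the group of the $\lambda$ such that $\lambda^{H_n}=1$ for some $n$. The next result extends \cite[Theorem 6.5]{BCY} and the torsion-free case of \cite{BMY}. Its first half adapts the usual argument for finite extensions of odometers; compare \cite{BMY,DFM15}.

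\begin{proposition}\label{prop:rational}
Let $\bs$ be a primitive constant-length directive sequence of finite alphabet rank $d$, with $X$ infinite, and let $\mu$ be ergodic. Then $[E_\mu\Lambda:\Lambda]\le d$ and $[\Lambda:\Lambda\cap E]\le d$. In particular, all eigenvalues are roots of unity and $[E_\mu:E]\le d^2$.
\end{proposition}

\begin{proof}
Let $Z=\varprojlim\Z/H_n\Z$, and let $z_n\in[0,H_n)$ be the residues of $z\in Z$. Let $Y$ be the set of $(x,z)\in X\times Z$ such that $T^{-z_n}x\in\sigma_{[0,n)}(\cA_n^\Z)$ for all $n$. This set is closed and invariant under $T\times(+1)$, and it projects onto $X$. So $\mu$ lifts to an invariant measure on $Y$, which we disintegrate into measures $\nu_z$ over the Haar measure of $Z$.

For almost every $z$, the intervals $[-z_n,H_n-z_n)$ exhaust $\Z$. On the $n$-th interval, the points above $z$ show at most $|\cA_n|$ different words. Hence $\nu_z$ is carried by at most $d$ points. Let $f,f'$ be eigenfunctions of $(X,T,\mu)$ whose eigenvalues satisfy $\lambda/\lambda'\notin\Lambda$. The function $z\mapsto\int f\overline{f'}\,d\nu_z$ is multiplied by $\lambda/\lambda'$ under $z\mapsto z+1$. It vanishes almost everywhere, since the eigenvalues of $Z$ form the group $\Lambda$. So eigenfunctions from distinct cosets of $\Lambda$ are orthonormal in almost every $L^2(\nu_z)$, and there are at most $d$ cosets.

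Now take $n$ with $|\cA_n|=d$. Let $Y'$ be a minimal subset of $X\times\Z/H_n\Z$ containing a point $(x,0)$, and let $\Gamma$ be the group of translations of the second coordinate that preserve $Y'$. Translates of $Y'$ are equal or disjoint, so each fibre of $Y'$ over $X$ is a coset of $\Gamma$. Sending a point to its fibre is a factor map onto a cycle of length $H_n/|\Gamma|$. Choose $v=x_{[0,L)}$ with $\per(v)\ge H_n$. For each $g\in\Gamma$ the orbit of $(x,0)$ approaches $(x,g)$, so $v$ occurs in $x$ at a position congruent to $g$. By Lemma \ref{lem:residues}, $|\Gamma|\le d$. Thus $E$ contains a subgroup of index at most $d$ of the $H_n$-th roots of unity, for infinitely many $n$. The second bound follows.
\end{proof}

Theorem \ref{thm:finitary} now gives \cite[Corollary 6.15]{BCY} without its assumptions on limit words, together with a formula for the eigenvalues.

\begin{corollary}\label{cor:host}
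Let $\bs$ be finitary, strongly primitive, recognizable and of constant length. Let $c_n$ be the greatest common divisor of the lengths of the cycles of $G_n$. Then
\[
E_\mu=E=\{\lambda\in\Sone:\lambda^{c_nH_n}=1\text{ for all large }n\}.
\]
\end{corollary}

\begin{proof}
Let $\lambda\in E_\mu$. If $G_n$ has a simple cycle of length $l$, then $|\lambda^{lH_n}-1|\le|\cA_n|\Delta_n(\lambda)$, and this bound tends to $0$. As $\lambda$ is a root of unity, for large $n$ we have $\lambda^{lH_n}=1$ for all such $l$. Hence $\lambda^{c_nH_n}=1$. Conversely, this equality says that the constant $\lambda^{H_n}$ is a coboundary of $G_n$. So $\Delta_n(\lambda)=0$ for large $n$, and $\lambda\in E$.
\end{proof}

\subsection{Cobham's theorem}\label{sub:cobham}

It is convenient to allow an arbitrary set of block lengths.

\begin{definition}[Tiled shifts and coherent sets]
Let $\mathcal H$ be an infinite set of positive integers. A shift is \emph{$\mathcal H$-tiled} if there is $d$ with the following property: for each $P\in\mathcal H$, there is a set of at most $d$ words of length $P$ from which every point of the shift is a concatenation. The set $\mathcal H$ is \emph{coherent} if there are an integer $C$ and infinitely many positive integers $p$ such that
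\begin{equation}\label{eq:coherent}
\lcm(p,P)\le C\max(p,P)\qquad\text{for all }P\in\mathcal H.
\end{equation}
\end{definition}

The quotient $\lcm(p,P)/\max(p,P)$ is the integer $\min(p,P)/\gcd(p,P)$. So \eqref{eq:coherent} implies, with $N=C!$, that
\begin{equation}\label{eq:divides}
\min(p,P)\ \text{ divides }\ N\max(p,P).
\end{equation}

\begin{theorem}\label{thm:cobham}
There exists an infinite minimal $\mathcal H$-tiled shift if and only if $\mathcal H$ is coherent.
\end{theorem}

\begin{proof}
{\bf Necessity.} Let $x$ be a point of such a shift. For each $P\in\mathcal H$, fix a factorisation of $x$ into \emph{$P$-blocks}, taken from a set of at most $d$ words. By \emph{density} we mean upper density in the positive integers, which is subadditive. Put $K=d+3$, and fix $P_0\in\mathcal H$.

At most $d^K$ words are formed by $K$ consecutive $P_0$-blocks. So one of them, say $w$, starts at a set of cutting points of density at least $d^{-K}/P_0$. Let $\tau=\per(w)$. We construct a prefix $v$ of $w$ and an integer $p\le P_0$ such that
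\begin{itemize}
\item[(a)] $\per(v)=\tau\ge p\ge\min(P_0,\tau/d)$;
\item[(b)] the occurrences of $v$ in $x$ lie in at most $d$ classes modulo $p$;
\item[(c)] the occurrences of $v$ in $x$ have density at least $d^{-K-1}/p$.
\end{itemize}

If $\tau\ge P_0$, take $v=w$ and $p=P_0$. Then (b) follows from Lemma \ref{lem:residues}, and (a) and (c) are clear.

If $\tau<P_0$, let $v$ be the prefix of $w$ of length $(d+2)P_0$, and let $p=\gcd(\tau,P_0)$. As $|v|\ge2\tau$, the Fine--Wilf theorem gives $\per(v)=\tau$. The prefix of length $\tau$ is not a proper power, so two occurrences in $v$ of a word of length at least $\tau$ are congruent modulo $\tau$. If $P\in\mathcal H$ and $P\le P_0$, an occurrence of $v$ contains $d+1$ consecutive $P$-blocks, two of which are equal. Therefore
\begin{equation}\label{eq:middle}
\text{if $P\in\mathcal H$ and $\tau\le P\le P_0$, then $\tau$ divides $jP$ for some $1\le j\le d$.}
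\end{equation}
Taking $P=P_0$ gives $p\ge\tau/d$, which proves (a).

For (b), each occurrence of $v$ contains a whole $P_0$-block. Suppose that occurrences at positions $s$ and $s'$ contain equal blocks, at positions $i$ and $i'$ of $v$. Then $i\equiv i'\pmod\tau$ and $s+i\equiv s'+i'\pmod{P_0}$, so $s\equiv s'\pmod p$. As there are at most $d$ blocks, (b) follows.

For (c), an occurrence of $w$ at a cutting point $s$ yields occurrences of $v$ at all $s+i\tau$ with $0\le i\tau<P_0$. Distinct $s$ yield distinct occurrences. So $v$ has density at least $d^{-K}/\tau\ge d^{-K-1}/p$.

Now let $P\in\mathcal H$, and put $L=\lcm(p,P)$. There are three cases.
\begin{itemize}
\item Suppose that $P\le\tau$. By (b) and Lemma \ref{lem:residues}, the occurrences of $v$ lie in at most $d^2$ classes modulo $L$. By (c), $L\le d^{K+3}p$.
\item Suppose that $\tau<P\le P_0$. Then $p$ divides $\tau$, and \eqref{eq:middle} gives $L\le dP$.
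\item Suppose that $P>P_0$. Each occurrence of $v$ lies in a word $B$ made of $K+1$ consecutive $P$-blocks, and starts in the first of them. There are at most $d^{K+1}$ such words. The cutting points at which a given $B$ starts lie in one class modulo $P$ and, by (b), in at most $d$ classes modulo $p$. So they have density at most $d/L$. Occurrences of $v$ are at least $\tau\ge p$ apart, so at most $2P/p$ of them start in a given block. By (c),
\[
\frac{d^{-K-1}}p\le d^{K+1}\cdot\frac dL\cdot\frac{2P}p,
\]
that is, $L\le2d^{2K+3}P$.
\end{itemize}
Thus $p$ satisfies \eqref{eq:coherent} with $C=2d^{2K+3}$. As $P_0\to\infty$ we have $\tau\to\infty$, and so $p\to\infty$ by (a).

\medskip
{\bf Sufficiency.} Choose integers $1<p_1<p_2<\cdots$ satisfying \eqref{eq:coherent}, with $p_{k+1}>N^2p_k$ and with an element of $\mathcal H$ between any two of them. By \eqref{eq:divides}, $p_i$ divides $N^2p_k$ for $i\le k$. Put $p_0=1$ and $L_k=\lcm(p_0,\dots,p_k)$. Then $L_k$ divides $N^2p_k$, and it is a proper divisor of $L_{k+1}$. For $P\in\mathcal H$, choose $k$ with $p_k\le P<p_{k+1}$. Then
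\begin{equation}\label{eq:sandwich}
L_k\mid N^3P\qquad\text{and}\qquad P\mid NL_{k+1}.
\end{equation}

Choose $\zeta=(\zeta_k)\in\varprojlim\Z/L_k\Z$ which is not an integer. For $t\in\Z$, let $\kappa(t)$ be the largest $k$ with $t\equiv\zeta_k\pmod{L_k}$, and let $x_t\in\{0,1\}$ be the parity of $\kappa(t)$. The sequence $x$ is Toeplitz, so its orbit closure is minimal. It is not periodic. Indeed, given $s\ge1$, let $l$ be the largest index with $L_l\mid s$. Choose $t$ with $\kappa(t)=l+1$. Then $\kappa(t+s)=l$, so $x_{t+s}\ne x_t$.

Let $P$ and $k$ be as in \eqref{eq:sandwich}. Outside the class of $\zeta_{k+1}$ modulo $L_{k+1}$, the letter $x_t$ depends only on $t$ modulo $L_k$. This exceptional class meets at most $N$ classes modulo $P$, and $iP$ takes at most $N^3$ values modulo $L_k$. So there are at most $N^32^N$ distinct words $x_{[iP,(i+1)P)}$. Hence the orbit closure of $x$ is $\mathcal H$-tiled.
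\end{proof}

\begin{corollary}\label{cor:cobham}
Let $(q_n)$ and $(q'_n)$ be sequences of integers at least $2$, with partial products $H_n$ and $H'_n$. The following are equivalent.
\begin{enumerate}
\item There are primitive directive sequences $\bs$ and $\bs'$ with these lengths, on alphabets of bounded size, such that some infinite shift is a factor of both $X_{\bs}$ and $X_{\bs'}$.
\item There are such sequences with $X_{\bs}=X_{\bs'}$ infinite.
\item The set $\mathcal H=\{H_n:n\ge0\}\cup\{H'_n:n\ge0\}$ is coherent.
\end{enumerate}
If the lengths are bounded, then $\bs$ and $\bs'$ can be taken finitary, and these conditions hold if and only if $H_n/H'_m$ takes the same value for infinitely many pairs $(n,m)$.
\end{corollary}

\begin{proof}
Clearly (ii) implies (i). Assume (i). The common factor is minimal, and is the image of $X_{\bs}$ under a sliding block code. Once $H_n$ exceeds the radius of the code, the image of a block $\sigma_{[0,n)}(a)$ is determined by this block and its two neighbours, which leaves at most $|\cA_n|^3$ possibilities. The same holds for $\bs'$. So the factor is $\mathcal H$-tiled, and Theorem \ref{thm:cobham} gives (iii).

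Assume (iii), and let $x$ be the Toeplitz sequence constructed above. Let $\cA_n$ be the set of words $x_{[iH_n,(i+1)H_n)}$, and let $\sigma_n$ cut a word of $\cA_{n+1}$ into its $q_n$ blocks. These alphabets have bounded size, and have at least two letters because $x$ is not periodic. Each block recurs along an arithmetic progression of multiples of $H_n$. So $\bs$ is primitive and generates the orbit closure of $x$. Defining $\bs'$ in the same way gives (ii). If the lengths are bounded, renaming the letters makes both sequences finitary.

Finally, let $B$ bound the lengths. If $p$ satisfies \eqref{eq:coherent}, choose $H_n$ and $H'_m$ in $[p,Bp)$. By \eqref{eq:divides}, $NH_n/p$ and $NH'_m/p$ are integers less than $NB$. So $H_n/H'_m$ lies in a finite set that does not depend on $p$, and some value is repeated infinitely often. Conversely, suppose that $sH_n=rH'_m$ for fixed positive integers $r,s$ and infinitely many pairs $(n,m)$. For $p=H_n$, each $P\in\mathcal H$ satisfies $P\mid sp$ or $p\mid rP$. So \eqref{eq:coherent} holds with $C=\max(r,s)$.
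\end{proof}

\begin{example}
If $q_n=k$ and $q'_n=l$ for all $n$, the condition says that $k$ and $l$ are multiplicatively dependent. So an $S$-adic shift built from substitutions of length $6$ and one built from substitutions of length $12$, both primitive and on fixed alphabets, never share an infinite factor shift. Yet the two odometers are isomorphic.

Similarly, suppose that the lengths are bounded and that some prime divides infinitely many $q_n$ but only finitely many $q'_n$. Then no ratio is repeated infinitely often, and we recover \cite[Corollary 6.9]{BCY}.
\end{example}

\begin{remark}
Minimality cannot be omitted from Theorem \ref{thm:cobham}. Let $t_1=3$ and $t_{k+1}=t_k!$, and let $x\in\{0,1\}^\Z$ be the indicator function of $\{t_k:k\ge1\}$. For every $P\ge1$ there are at most four distinct words $x_{[iP,(i+1)P)}$, although $x$ is not eventually periodic.
\end{remark}

\end{document}
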